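\documentclass[aps,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Locating the photoelectron bifurcation without the guiding-center approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The most probable photoelectron trajectory in a strong laser field changes its behavior at a critical ellipticity, known so far from reduced models. We derive its asymptotic value for the full Coulomb--laser Hamiltonian. At a fixed Keldysh parameter above $1/\sqrt2$, the guiding-center prediction misses an explicit factor, and the two components of the final momentum both have critical exponent $1/2$, instead of $1/2$ and $1$. At low frequency $\omega$ the bifurcation is of another kind: It is an accumulation point of recollisions, it scales as $\omega^{7/4}$ instead of $\omega^2$, and the limiting transverse momentum has the irrational exponent $(1+\sqrt7)/6$.
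\end{abstract}

\maketitle

An electron released from an atom by an intense laser pulse stays under the influence of its parent ion for many optical cycles. The laser can drive it back to the core, and the resulting recollision~\cite{Corkum1993,Schafer1993} underlies high-harmonic generation, nonsequential ionization and laser-induced electron diffraction. Even when the electron misses the core, the Coulomb force leaves its mark on the photoelectron momentum distribution (PMD), in the form of Coulomb focusing~\cite{Brabec1996} and Coulomb asymmetry~\cite{Goreslavski2004}. Reading a PMD therefore requires knowing where direct ionization ends and rescattering begins.

The laser ellipticity $\xi$ moves the electrons across this boundary. In experiments, the single peak found near linear polarization splits in two beyond a critical value $\xi_c$~\cite{Landsman2013}. Dubois, Berman, Chandre and Uzer~\cite{Dubois2018} traced this bifurcation to the most probable trajectory after tunneling, the T-trajectory. In their model the electron quivers around a guiding center (GC) which follows a Kepler orbit, and $\xi_c$ is the ellipticity at which this orbit opens. They obtained an explicit formula for $\xi_c$, and the critical exponents $1/2$ and $1$ for the final momentum along the major and minor polarization axes.

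The GC model has since been carried to higher orders~\cite{Dubois2018E}, which contain the first terms of the Kramers--Henneberger (KH) potential~\cite{Henneberger1968}. It has also been combined with nonadiabatic initial conditions, with the same critical exponents~\cite{Dubois2019}. It is known to underestimate the Coulomb force at small Keldysh parameters~\cite{Dubois2019}, and the available error bounds for averaging grow exponentially with time~\cite{Floriani2021}, so they cannot decide whether an electron escapes. A complementary approach adds up the momentum transfers at the tunnel exit and at successive returns~\cite{Shvetsov2009,Liu2010,Kastner2012,Kelvich2016,Maurer2018}, either perturbatively or by updating the trajectory after each return~\cite{Danek2017}. To our knowledge, neither approach has given $\xi_c$ or the critical exponents with a controlled error. The purpose of this Letter is to obtain them from the unaveraged equations of motion, followed for all times.

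We find two distinct mechanisms. At moderate and large Keldysh parameters the threshold is one of energy, as in the GC picture, but the critical orbit is not a Kepler parabola, and this changes both $\xi_c$ and one exponent. At low frequency the electron has ample energy to escape, and the threshold is set by the cumulative focusing of arbitrarily many returns. These returns obey a recursion with no parameter. We first state the results and then prove them.

We use the setting of Ref.~\cite{Dubois2018}, with a constant envelope and with the pure Coulomb potential from which its formulas are derived. In atomic units,
\begin{equation}
H=\frac{|\mathbf p|^2}{2}-\frac{1}{|\mathbf r|}+F\,(x\cos\omega t+\xi y\sin\omega t),
\label{eq:H}
\end{equation}
where $\mathbf r=(x,y)$ and $0<\xi\le1$. The T-trajectory starts at $\omega t=\pi$ from the tunnel exit $(r_0,0)$. From now on lengths are in units of $F/\omega^2$, and dots are derivatives with respect to $\tau=\omega t-\pi$. With $\mathbf a=(\cos\tau,\xi\sin\tau)$, the drift coordinate $\mathbf q=\mathbf r+\mathbf a$ obeys exactly
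\begin{equation}
\ddot{\mathbf q}=-\epsilon^2\frac{\mathbf r}{|\mathbf r|^3},\quad
\mathbf q(0)=(q_0,0),\quad \dot{\mathbf q}(0)=(0,\sigma\xi),
\label{eq:q}
\end{equation}
where
\[
\epsilon=\omega^2/F^{3/2},\qquad q_0=1+d,\qquad d=r_0\omega^2/F .
\]
Let $I_p$ be the ionization potential and $\gamma=\omega\sqrt{2I_p}/F$ the Keldysh parameter. An electron released at rest has $\sigma=1$, and $r_0\simeq I_p/F$ gives $d\simeq\gamma^2/2$. The nonadiabatic conditions~\cite{Perelomov1967,Dubois2019} correspond at small $\xi$ to $q_0=\sqrt{1+\gamma^2}$ and $\sigma=\gamma/\sinh^{-1}\gamma$. We keep $\epsilon$, $d$ and $\sigma$ fixed when $\xi$ varies. Fixing the intensity instead changes them by a relative amount $O(\xi^2)$, which is within the errors below.

We call the T-trajectory \emph{direct} if it never hits the ion and $\mathbf P=(F/\omega)\lim_{\tau\to\infty}\dot{\mathbf q}$ exists and is nonzero. The critical ellipticity $\xi_c$ is the supremum of the values of $\xi$ for which it is not direct. The GC model replaces $\mathbf r$ by $\mathbf q$ in Eq.~\eqref{eq:q}, and gives~\cite{Dubois2018,Dubois2019}
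\begin{equation}
\xi_c^{\rm GC}=\frac{\sqrt2\,\epsilon}{\sigma\sqrt{q_0}},
\label{eq:GC}
\end{equation}
with $P_x\propto(\xi-\xi_c)^{1/2}$ and $P_y\propto\xi-\xi_c$. In what follows, $c$ and $C$ are positive constants independent of the small parameters. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $c\le f/g\le C$.

Our first result concerns the limit $\epsilon\to0$ with $q_0\ge5/4$ and $\sigma\ge1$ fixed. For release at rest, it covers the weak-field limit at any fixed $\gamma>1/\sqrt2$. We show that
\begin{equation}
\xi_c=\frac{\sqrt2\,\epsilon}{\sigma\,(q_0^2-1)^{1/4}}\left[1+O(\epsilon^2)\right].
\label{eq:xiA}
\end{equation}
The factor $(1+\gamma^2/2)^{-1/2}$ of Ref.~\cite{Dubois2018} is thus replaced by $(\gamma^2+\gamma^4/4)^{-1/4}$. Moreover, for each sufficiently small $\epsilon$,
\begin{equation}
\lim_{\xi\downarrow\xi_c}\frac{\mathbf P}{(\xi-\xi_c)^{1/2}}=A\,(\cos\Theta,\sin\Theta).
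\label{eq:PA}
\end{equation}
As $\epsilon\to0$, we have $A\sim\sigma\sqrt{2\xi_c}\,F/\omega$ and $\Theta\to\Theta_c(q_0)$, where
\begin{equation}
\pi<\Theta_c<3\pi/2 .
\label{eq:angle}
\end{equation}
Hence both components of $\mathbf P$ have exponent $1/2$, and $P_y$ is negative just above the threshold. The linear law for $P_y$ relies on the Kepler value $\Theta_c=\pi$.

Our second result concerns release at rest ($\sigma=1$) in the limit
\[
\kappa\equiv\frac{\sqrt d}{\mu}\to0,\qquad
\mu\equiv\frac{\epsilon^2}{d^2}=\frac{1}{Fr_0^2}\le\frac12 .
\]
It includes $\omega\to0$ for a given atom and intensity. With the exit point of Ref.~\cite{Dubois2018}, $Fr_0+1/r_0=I_p$, the bound on $\mu$ allows fields up to $8/9$ of the barrier-suppression field. Define
\begin{equation}
p_C=\sqrt{2Fr_0}\,[\mathsf K(\mu)-\mathsf E(\mu)],\quad
\xi_*=\frac{\omega^{7/4}}{(\pi^3F^5p_C)^{1/4}},
\label{eq:xistar}
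\end{equation}
where $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals with parameter $\mu$. Writing $\Delta^2Y_n=Y_{n+1}-2Y_n+Y_{n-1}$, consider the recursion
\begin{equation}
\Delta^2Y_n=-\frac{1}{\sqrt n\,Y_n},\qquad Y_0=0,\quad Y_1=\eta .
\label{eq:rec}
\end{equation}
Its solution stays positive if and only if $\eta\ge\eta_c$, where $2.05<\eta_c<2.10$, and it then has a limiting slope $\Pi(\eta)=\lim Y_n/n$. We show that
\begin{equation}
\xi_c\sim\eta_c\,\xi_* .
\label{eq:xiB}
\end{equation}
For $\xi/\xi_*\to\eta\in(\eta_c,\infty)$, the final momentum satisfies
\begin{equation}
P_x\sim-p_C,\qquad P_y\sim(F/\omega)\,\xi_*\,\Pi(\eta),
\label{eq:PB}
\end{equation}
and as $\eta\downarrow\eta_c$,
\begin{equation}
\Pi(\eta)\asymp(\eta-\eta_c)^{(1+\sqrt7)/6}.
\label{eq:exponent}
\end{equation}
For small $\mu$, $p_C$ reduces to the known exit kick $\pi F/(2I_p)^{3/2}$~\cite{Goreslavski2004,Shvetsov2009}, and
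\[
\xi_c\sim\frac{\eta_c}{\pi}\,\frac{(2I_p)^{3/8}\,\omega^{7/4}}{F^{3/2}} .
\]
The ratio $\xi_c/\xi_c^{\rm GC}$ therefore diverges as $\omega^{-1/4}$.

Our third result holds across all Keldysh parameters. For $\sigma=1$ and $\epsilon\to0$,
\begin{equation}
\sup_{d\,:\ \mu\le1/2}\xi_c\asymp\epsilon^{4/5},
\label{eq:sup}
\end{equation}
whereas Eq.~\eqref{eq:GC} never exceeds $\sqrt2\,\epsilon$.

\medskip
We start the proof of Eqs.~\eqref{eq:xiA}--\eqref{eq:angle} with the averaged motion. In the slow time $s=\epsilon\tau$, Eq.~\eqref{eq:q} reads $\mathbf q''=\nabla u$ with $u=1/|\mathbf q-\mathbf a(\tau)|$, and the launch speed is $\nu=\sigma\xi/\epsilon$. For bounded $\nu$ the ellipticity tends to zero, so the relevant average $U$ of $u$ is the one for linear polarization. Let
\[
z=q_x+iq_y=\cosh(\alpha+i\beta),\quad
\rho+i\chi=\ln\frac{z-1}{z+1}.
\]
Then $J\equiv|z^2-1|=\sinh^2\alpha+\sin^2\beta$ and $\tan(\chi/2)=\sin\beta/\sinh\alpha$. The KH average has the closed form~\cite{Gavrila1984}
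\begin{equation}
U=J^{-1/2}g(\chi),\qquad g=\frac2\pi\,\mathsf K\!\left(\sin^2\frac\chi2\right).
\label{eq:U}
\end{equation}
The orbit launched with speed $\nu$ has energy $\mathcal E=(\nu^2-\nu_0^2)/2$, with $\nu_0=\sqrt2\,(q_0^2-1)^{-1/4}$.

The function $g=P_{-1/2}(\cos\chi)$ is even, increases with $|\chi|$, and solves Legendre's equation $\partial_\chi(\sin\chi\,\partial_\chi g)=\frac14g\sin\chi$. One integration shows that the odd function $h=\partial_\chi\ln g$ obeys $0\le h\le\frac14\tan(\chi/2)$ for $\chi\ge0$. In the region $\cosh\alpha\ge5/4$ we have $|\tan(\chi/2)|\le4/3$, and therefore
\begin{equation}
\partial_\chi h=\tfrac14-h^2-h\cot\chi\ge\tfrac14-\tfrac19-\tfrac18>0 .
\label{eq:hprime}
\end{equation}
In the time variable $\int ds/J$, the acceleration of $\alpha$ is $\partial_\alpha[J(\mathcal E+U)]$. For $\mathcal E\ge0$, in the same region, it equals
\[
\sinh\alpha\cosh\alpha\left[2\mathcal E+U\left(1-2h\tan\frac\chi2\right)\right]\ge\frac{\sinh\alpha}{9}.
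\]
Since $\alpha$ starts at rest from $\alpha_0=\cosh^{-1}q_0$, it increases to infinity. Thus every averaged orbit with $\nu\ge\nu_0$ stays away from the segment $[-1,1]$ swept by the ion. The same inequality gives $q\equiv|\mathbf q|\ge cs^{2/3}$. Because $U=1/q+O(q^{-3})$, the torque is integrable, the angular momentum is bounded, and $q'^2\ge2/q-O(q^{-2})$.

Next we compute the final direction $\Theta_c$ of the zero-energy orbit. Its curvature is half the derivative of $\ln U$ along the left normal. Let $\phi$ be the direction of the velocity and $\Sigma=\arg(z^2-1)$, both followed continuously. Equation~\eqref{eq:U} and the Cauchy--Riemann equations give $d\phi=\frac14d\Sigma+\frac12h\,d\rho$. The direction of the orbit in the $(\alpha,\beta)$ plane is $\psi=\phi-\Sigma/2$, so
\begin{equation}
\psi=\frac\pi2-\frac\Sigma4+\frac B2,\qquad B=\int h(\chi)\,d\rho ,
\label{eq:psi}
\end{equation}
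where the integral runs along the orbit. After the launch $|\psi|<\pi/2$, since $\alpha$ increases.

The form $h\,d\rho$ vanishes at infinity and along the lines where $\beta$ is a multiple of $\pi/2$. Its clockwise integral around a domain of the $(\alpha,\beta)$ plane is the integral of the weight $(\partial_\chi h)|\nabla\chi|^2$, which is positive by Eq.~\eqref{eq:hprime}. The total weight of one quadrant outside the ellipse $\alpha=\alpha_0$ is
\[
Q=\int_0^{\pi/2}\!h\,\frac{2\cosh\alpha_0\sin\beta}{J}\,d\beta
\le\frac\pi4(\coth\alpha_0-1)\le\frac\pi6 .
\]
Consequently $0<B<3Q\le\pi/2$ when the orbit first leaves the strip $0<\beta<3\pi/2$, or at infinity if it never does. Leaving through $\beta=0$, where $\Sigma=0$, requires $\psi\le0$. Leaving through $\beta=3\pi/2$, where $\Sigma=3\pi$, requires $\psi\ge0$. Both contradict Eq.~\eqref{eq:psi}. At infinity $\psi\to0$ and $\Sigma\to2\Theta_c$, so $\Theta_c=\pi+B$. This proves Eq.~\eqref{eq:angle}.

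We now pass to the exact motion. Large launch speeds are immediate. The Coulomb-free trajectory has $|\mathbf r|\ge c(1+\xi\tau)$. As long as the exact one retains half of this bound, the total Coulomb impulse is at most $C\epsilon^2/\xi$. For $\nu\ge\nu_1$, with $\nu_1$ a large constant, this is a small fraction of $\xi$. The bound then persists, and the trajectory is direct.

For $\nu\le\nu_1$, let $\bar u$ be the average of $u$ over $\tau$. It is even in $\xi$, so $\bar u=U+O(\epsilon^2)$. Let $u_1$ and $u_2$ be the periodic functions of zero mean with $\partial_\tau u_1=u-\bar u$ and $\partial_\tau u_2=u_1$. They are $O(q^{-2})$, and each gradient gains a factor $1/q$. In the variables $(\mathbf q,\mathbf q'-\epsilon\nabla u_1)$, the exact vector field differs from the averaged one by $O(\epsilon)$, and so do its derivatives with respect to these variables and $\nu$. By Gr\"onwall's inequality, the exact orbits and their $\nu$ derivatives converge to the averaged ones on bounded intervals of $s$.

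To control later times, fix a large $s_1$. Then $q^{3/2}>1.8\,s_1$ and $q'>1.2\,q^{-1/2}$ at $s=s_1$ for all small $\epsilon$ and all $\nu\in[\nu_-,\nu_1]$, where $\nu_-$ is slightly below $\nu_0$. Call an orbit \emph{outgoing} if
\begin{equation}
q'\ge1.2\,q^{-1/2}\quad\text{for all }s\ge s_1 .
\label{eq:out}
\end{equation}
While this inequality holds, $q^{3/2}\ge1.8\,s$. The force differs from the Kepler force by $\mathbf f=O(q^{-3})$, so the angular momentum $\ell$ stays bounded and $|\mathbf q'|\le2q'$. The Kepler energy $e=|\mathbf q'|^2/2-1/q$ obeys $e'=\mathbf q'\cdot\mathbf f$, and thus changes by at most $Cq(s)^{-2}$ after time $s$. On an outgoing orbit it has a limit $e_\infty\ge0$.

The identity $q'^2=2e+2/q-\ell^2/q^2$ now has two consequences. Inequality~\eqref{eq:out} is strict on outgoing orbits, and an orbit that satisfies it up to a time when $e>Cq^{-2}$ satisfies it forever. Hence being outgoing with $e_\infty>0$ is an open condition on $\nu$, and it holds at $\nu_1$. Being outgoing is a closed condition.

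The value of $e_\infty$ follows from the quantity
\begin{align*}
I={}&\tfrac12|\mathbf q'|^2-\bar u-\epsilon\,\mathbf q'\cdot\nabla u_1\\
&+\epsilon^2\left[\nabla\bar u\cdot\nabla u_2+\tfrac12|\nabla u_1|^2+(\mathbf q'\cdot\nabla)^2u_2\right].
\end{align*}
The terms of order $1$ and $\epsilon$ cancel in $I'$, leaving $I'=O(\epsilon^2q^{-5})$, which is integrable on outgoing orbits. At $\tau=0$ we have $\nabla u_1=O(\xi)$, because $u_1$ is odd in $\tau$ when $\xi=0$. Therefore
\begin{equation}
e_\infty=(\nu^2-\nu_0^2)/2+O(\epsilon^2).
\label{eq:einf}
\end{equation}
Let $(\nu_c,\nu_1]$ be the largest such interval in $[\nu_-,\nu_1]$ on which the orbits are outgoing with $e_\infty>0$. The orbit at $\nu_c$ is outgoing by closedness, so $\nu_c>\nu_-$ by Eq.~\eqref{eq:einf}. Openness then forces $e_\infty(\nu_c)=0$. This orbit is not direct, while all those with larger $\nu$ are. Thus $\xi_c=\epsilon\nu_c/\sigma$ with $\nu_c=\nu_0+O(\epsilon^2)$, which is Eq.~\eqref{eq:xiA}.

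It remains to differentiate at the threshold. On outgoing orbits the Hessian of $u$ has norm at most $2/(q-1)^3\le3/(4s^2)$, and $\partial_\nu\nabla u=O(s^{-2})$. Comparison with $w''=3w/(4s^2)$ gives $\partial_\nu\mathbf q=O(s^{3/2})$ and $\partial_\nu\mathbf q'=O(s^{1/2})$, whence $\partial_\nu e'=O(s^{-7/6})$. The polar angle of $\mathbf q$ varies at the rate $\ell/q^2=O(s^{-4/3})$. Both rates are integrable, uniformly in $\nu$ and $\epsilon$. It follows that $e_\infty$ is continuously differentiable on $[\nu_c,\nu_1]$ and that the final direction is continuous there. Together with the convergence on bounded times, they also show that at $\nu_c$ the derivative $\partial_\nu e_\infty$ tends to $\nu_0$ and the direction tends to $\Theta_c$. Since $|\mathbf P|=(F/\omega)\,\epsilon\sqrt{2e_\infty}$, we obtain Eq.~\eqref{eq:PA}.

\medskip
We turn to the low-frequency limit, and first analyze recursion~\eqref{eq:rec}. The derivative $Z_n=\partial_\eta Y_n$ obeys
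\begin{equation}
\Delta^2Z_n=c_nZ_n,\qquad c_n=n^{-1/2}Y_n^{-2},
\label{eq:Z}
\end{equation}
with $Z_0=0$ and $Z_1=1$, so $Z_{n+1}-Z_n\ge1$. Set $\eta_1=0$, and suppose that $Y_1,\dots,Y_n$ are all positive exactly for $\eta>\eta_n$, with $Y_n(\eta_n)=0$. On this half-line $Y_{n+1}$ increases from $-\infty$ to $+\infty$, and so has a single zero $\eta_{n+1}>\eta_n$. We define $\eta_c=\lim\eta_n$. For $\eta\ge\eta_c$ the sequence $Y_n$ is positive and concave, so its slope decreases to a limit $\Pi(\eta)\ge\eta-\eta_c$. When $\Pi>0$, the decrements after step $N$ add up to $O(N^{-1/2})$, and positivity survives a small decrease of $\eta$. Hence $\Pi(\eta_c)=0$.

To locate $\eta_c$ we compare with $S_n=4n^{3/4}/\sqrt3$. The binomial series gives
\[
\Delta^2S_n=-\frac{1+\theta_n}{\sqrt n\,S_n},
\]
with $\theta_n\ge0$, and $\theta_n\le1/[4(n^2-1)]$ for $n\ge2$. Thus $Y_n-S_n$ is convex wherever it is positive, and if it ever becomes positive then $\Pi>0$. For $\eta=2.10$, four steps give $(Y_4,Y_5)=(6.480,7.725)$ to three decimals, against $(S_4,S_5)=(6.532,7.722)$. So $\eta_c<2.10$. For $\eta=2.05$ they give $(6.229,7.399)$, so $Y_n-0.99S_n$ is negative and decreasing at $n=5$. It remains concave as long as $Y_n>0$, because $0.99^2(1+\theta_n)<1$ for $n\ge5$. Since $S_n=o(n)$, $Y_n$ cannot stay positive, and $\eta_c>2.05$.

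The exponent comes from the instability of the critical solution $Y_n^c=Y_n(\eta_c)$. Since $\Pi(\eta_c)=0$, we have $Y_n^c\le S_n$, and so $\Delta^2(Y^c_n-S_n)\le Cn^{-13/4}$. The slope of $Y_n^c-S_n$ tends to zero, so it is at least $-Cn^{-9/4}$, and $Y_n^c=S_n+O(1)$. At $\eta_c$, the coefficient in Eq.~\eqref{eq:Z} is therefore
\[
c_n=\frac{3}{16n^2}\left[1+O(n^{-3/4})\right].
\]
Let $m=(2+\sqrt7)/4$ be the positive root of $m(m-1)=3/16$. For large $n$, the operator $\Delta^2-c_n$ gives a positive result on $n^m-n^{m-1/2}$ and a negative one on $n^m+n^{m-1/2}$. Both sequences are eventually positive and increasing. Comparing $Z_n$ with a large multiple of the first and a small multiple of the second gives $Z_n\asymp n^m$.

Now let $D_n=Y_n(\eta_c+\delta)-Y_n^c$, and write $D_n=\delta Z_nR_n$, with $Z_n$ and $c_n$ taken at $\eta_c$. Then $R_1=1$ and $\Delta^2D_n=c_nD_n/(1+D_n/Y_n^c)$. Summation by parts gives
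\[
\delta Z_nZ_{n+1}(R_n-R_{n+1})=\sum_{k=1}^n\frac{c_kZ_kD_k^2}{Y_k^c+D_k}.
\]
It follows that $R_n\le1$, and then that $R_n\ge1-C\delta n^{m-3/4}$. Choose $N$ so that $\delta N^{m-3/4}$ is close to a small fixed constant. Then $D_N\asymp N^{3/4}$. Since $D_n$ is convex, $Y_n$ is concave and $Y_n^c=o(n)$,
\[
D_N/N\le\Pi(\eta_c+\delta)\le(Y_N^c+D_N)/N .
\]
Hence $\Pi\asymp N^{-1/4}\asymp\delta^{1/(\sqrt7-1)}$, which is Eq.~\eqref{eq:exponent}.

We now show that the exact trajectory follows this recursion. Let $v=\omega p_C/F\asymp\mu\sqrt d$, so that $\xi_*^2=\epsilon^2/(\pi^{3/2}\sqrt v)$. The following quantities all tend to zero:
\begin{equation}
\frac dv\asymp\kappa,\quad \frac{\xi_*}{v}\asymp\kappa^{3/4},\quad
\frac{v^2}{\xi_*}\le C\kappa^{1/4},\quad v\le C\kappa ,
\label{eq:scales}
\end{equation}
and so does $\epsilon/\xi_*\asymp v^{1/4}$. We treat in turn the exit, a finite number of returns, and all the remaining ones.

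For $0\le\tau\le\pi$ we have $x\ge d+\tau^2/5$. While $\cos\tau\ge0.9$, this follows from $\ddot x\ge\cos\tau-\mu$. Afterwards the bound itself limits the Coulomb impulse to $Cv$, and it persists because $1-\cos\tau\ge2\tau^2/\pi^2$ and $2/\pi^2>1/5$. The transverse coordinate solves
\[
y(\tau)=\xi(\tau-\sin\tau)-\epsilon^2\!\int_0^\tau\!(\tau-\tilde\tau)\frac{y(\tilde\tau)}{|\mathbf r(\tilde\tau)|^3}\,d\tilde\tau .
\]
In the norm $\sup|y|/\tau^3$, the integral operator has norm at most $\frac{4}{27}\epsilon^2\int\tau x^{-3}d\tau\le5\mu/27$. Thus $|y|\le\xi\tau^3/5$, and the transverse impulse is $O(\xi\epsilon^2/d)=o(\xi)$.

As a function of $\tau/\sqrt d$, the ratio $X=x/d$ approaches the static-field motion with acceleration $1-\mu/X^2$, starting at rest from $X=1$. The lower bound on $x$ allows dominated convergence, so the longitudinal impulse is asymptotic to
\[
-\mu\sqrt d\int_1^\infty\frac{dX}{X^{3/2}\sqrt{2(X-1)(X-\mu)}}=-v ,
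\]
where the integral is evaluated with $X=1/\sin^2\vartheta$. At $\tau=\pi$ we therefore have, uniformly for $\xi\le1$,
\begin{equation}
\dot q_x\sim-v,\quad q_x-1\sim-\pi v,\quad \dot q_y\sim\xi,\quad q_y\sim\pi\xi .
\label{eq:exit}
\end{equation}

All later passages are controlled by one estimate. Suppose that $|y|\ge b$ on a subinterval of the half cycle $|\tau-k\pi|\le\pi/2$, and that $\epsilon/b$ and $|\dot q_x|$ are small there. Extend $x$ to the whole half cycle by keeping $\dot q_x$ constant outside the subinterval. Then $\dot x-\sin\tau$ and $\ddot x-\cos\tau$ are small. So $x$ has a single turning value $x_k$, and $\dot x^2\ge c|x-x_k|$. The impulse received on the subinterval is at most
\begin{align}
\epsilon^2\!\int\frac{d\tau}{|\mathbf r|^2}
&\le C\epsilon^2\!\int_{-\infty}^{\infty}\frac{dx}{(x^2+b^2)\,|x-x_k|^{1/2}}\nonumber\\
&\le\frac{C\epsilon^2}{b\,(|x_k|+b)^{1/2}} .
\label{eq:half}
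\end{align}
This holds for slow as well as fast passages.

Let $\xi/\xi_*\to\eta\in(0,\infty)$, and assume that $Y_1,\dots,Y_N$ are nonzero. By the $n$th return we mean the interval $|\tau-2\pi n|\le v^{1/4}$. We claim that, from $\tau=\pi$ to the beginning of return $N+1$,
\begin{align}
&\dot q_x\sim-v,\qquad q_x-1\sim-v\tau,\nonumber\\
&y\sim2\pi\xi_*Y_n\quad\text{during return }n,\label{eq:claim}\\
&\dot q_y=\xi_*[Y_{n+1}-Y_n+o(1)]\quad\text{after return }n.\nonumber
\end{align}
The induction starts from Eq.~\eqref{eq:exit}. Between returns, $x\ge c\,\mathrm{dist}(\tau,2\pi\mathbb Z)^2$, and the impulse is $O(\epsilon^2v^{-3/4})=o(\xi_*)$. The drift is thus effectively free, and the electron begins return $n$ with $y\sim2\pi\xi_*Y_n$.

During the return, as long as $|y|\ge\pi\xi_*|Y_n|$ and $|\dot q_x+v|\le v/2$, we have $x_{2n}\sim-2\pi nv$, and Eq.~\eqref{eq:half} bounds the impulse by $C\xi_*$. Then $\dot q_x$ changes by $o(v)$ and $y$ by $O(\xi_*v^{1/4})$, so both conditions persist. Since $\ddot x\to1$, we have $\dot x^2\sim2(x-x_{2n})$, and the electron crosses $x=0$ twice with speed $\sqrt{4\pi nv}$. Because $|y|\ll v$, the transverse impulse is concentrated at these crossings. It is asymptotic to
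\[
-\frac{2\epsilon^2}{\sqrt{4\pi nv}}\int_{-\infty}^\infty\!\frac{y\,dx}{(x^2+y^2)^{3/2}}
\sim-\frac{\xi_*}{\sqrt n\,Y_n} .
\]
These are two of the usual small-angle Rutherford kicks~\cite{Liu2010,Danek2017}. Their sum reproduces Eq.~\eqref{eq:rec} and completes the induction.

For the remaining returns, let $\xi\ge\xi_*$, and suppose that from $\tau=(2N+1)\pi$ up to some later time
\begin{equation}
y\ge\lambda\xi\tau,\qquad|\dot q_x+v|\le v/2,
\label{eq:boot}
\end{equation}
with $\lambda>0$ fixed. We apply Eq.~\eqref{eq:half} with $b\asymp\xi k$. For even $k$ we have $x_k\le-cvk$. For odd $k\le c/v$ we have $x_k\ge1$. For larger odd $k$, where the outer turning point may pass the ion, we drop $|x_k|$ from the bound. Summing the three contributions, the total impulse is at most
\begin{equation}
C\,\frac{\xi_*^2}{\xi}\left[\frac{1}{\sqrt{N+1}}+\sqrt v\,\ln\frac1v+\frac{v}{\sqrt\xi}\right],
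\label{eq:tail}
\end{equation}
where $C$ depends only on $\lambda$. The last two terms tend to zero by Eq.~\eqref{eq:scales}.

If $\eta_c<\eta<\infty$, take $\lambda=\Pi(\eta)/(2\eta)$. By Eq.~\eqref{eq:claim} and concavity, both $\dot q_y$ and $q_y/\tau$ are at least $[2\lambda-o(1)]\xi$ at $\tau=(2N+1)\pi$. For large $N$, the bound~\eqref{eq:tail} is below $\lambda\xi/4$ and is $o(v)$, while $|y-q_y|\le\xi\le\lambda\xi\tau/4$. Conditions~\eqref{eq:boot} then hold forever, and the trajectory is direct. Letting $N\to\infty$ after $\kappa\to0$ gives Eq.~\eqref{eq:PB}. If $\xi/\xi_*\to\infty$, we take $N=0$ and $\lambda=1/2$. The impulse is then $o(\xi_*)$ and $|y-q_y|\le\xi\tau/\pi$, so the trajectory is again direct. We conclude that $\limsup\xi_c/\xi_*\le\eta_c$.

Conversely, collisions occur near every $\eta_n$ with $n\ge2$. Take $\eta_{n-1}<\eta^-<\eta_n<\eta^+$, and suppose that no trajectory with $\xi/\xi_*\in[\eta^-,\eta^+]$ hits the ion. On this interval Eq.~\eqref{eq:claim} holds uniformly up to the beginning of return $n$. While $x>0$, the Coulomb force can only decrease $\dot x$. The electron therefore reaches $x=0$ before $\tau=2\pi n$, with $\dot x<0$, and its ordinate at this crossing is continuous in $\xi$. By Eq.~\eqref{eq:claim} the ordinate is negative at $\eta^-$ and positive at $\eta^+$. It must vanish in between, which is a contradiction. Hence $\liminf\xi_c/\xi_*\ge\eta_n$ for every $n$, and Eq.~\eqref{eq:xiB} follows.

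Finally we prove Eq.~\eqref{eq:sup}. For $\mu\le1/2$ we always have $v\le C\sqrt\epsilon$ and $\epsilon^2/d\le\epsilon$. The bounds on the first half cycle thus hold for every $d$, and give $|\dot q_x|\le C\sqrt\epsilon$ and $\dot q_y\sim\xi$. Let $\xi\ge\epsilon^{4/5}$. As long as $y\ge\xi\tau/2$ and $\dot q_x$ is small, Eq.~\eqref{eq:half} with $|x_k|$ dropped bounds the impulse after $\tau=\pi$ by $C\epsilon^2\xi^{-3/2}$. This tends to zero, and is below $\xi/10$ once $\xi$ exceeds a large multiple of $\epsilon^{4/5}$. Both conditions then persist, and the trajectory is direct. For the lower bound, choose $d$ so that $\kappa=d^{5/2}/\epsilon^2$ is a sufficiently small constant. Then $\mu\le1/2$ for small $\epsilon$, and Eq.~\eqref{eq:xiB} gives $\xi_c\ge\xi_*\asymp\kappa^{3/20}\epsilon^{4/5}$.

\medskip
These results also show why the GC model works at large $\gamma$. The ratio of Eq.~\eqref{eq:xiA} to Eq.~\eqref{eq:GC} tends to $(1-q_0^{-2})^{-1/4}$, which is $1.29$ at $q_0=5/4$ but only $1.05$ at $\gamma=1.6$. Likewise $\Theta_c-\pi<3Q=O(q_0^{-2})$, so the square-root term in $P_y$ has a small coefficient when $q_0$ is large. At low frequency the situation is different. The limiting $P_x$ in Eq.~\eqref{eq:PB} does not vanish as $\eta\downarrow\eta_c$, so the threshold is not a zero of the drift energy.

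Our statements concern the classical T-trajectory in a monochromatic field. That $\mathbf P$ marks the peak of the PMD is an assumption of Ref.~\cite{Dubois2018} which we have not examined. The formulas are asymptotic, and we make no claim about their numerical accuracy for a given experiment. The exponent~\eqref{eq:exponent} refers to taking $\kappa\to0$ before approaching the threshold. For fixed $q_0<5/4$, and in the crossover $\kappa\asymp1$, we have the upper bound in Eq.~\eqref{eq:sup} but not the sharp asymptotics.

To summarize, we have derived the critical ellipticity and the critical exponents of the T-trajectory from Hamiltonian~\eqref{eq:H} in two limits. At fixed $\gamma>1/\sqrt2$, the bifurcation is an escape threshold given by Eq.~\eqref{eq:xiA}, with exponent $1/2$ for both momentum components. In the deep tunneling limit, it is the accumulation point of head-on recollisions of increasing order. It then scales as $\omega^{7/4}$ and is governed, for every atom and intensity in the stated range, by the single recursion~\eqref{eq:rec}.

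\end{document}
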